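\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\square$\par\medskip}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\rb}{\tilde\beta}

\title{The Maximum Betti Numbers of a Planar Rips Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rips complex of a planar point set is the simplicial complex formed by the cliques of its unit disk graph. The problem of determining how large its $k$th Betti number can be on $n$ points goes back to Goff, who in 2011 proved linear bounds for $k=1$ and $k=2$. For every $k\ge 4$, the answer has only been known to lie between the orders $n^{\lceil k/2\rceil}$ and $n^{k-1}$. We close this gap. One geometric step resembles the slab argument that Keil and Mondal devised for the maximum clique problem.

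\begin{enumerate}
\item[-] For every fixed $k\ge1$, the maximum $k$th Betti number of the Rips complex of $n$ points in the Euclidean plane is $\Theta(n^{\lceil k/2\rceil})$. The upper bound holds over every field and for every norm on the plane.
\item[-] For every fixed $k\ge 2$, the degree-$k$ barcode of the Rips filtration of $n$ points in the plane has $O(n^{\lceil k/2\rceil+1})$ bars.
\end{enumerate}
\end{abstract}

\section{Introduction}

The \emph{unit disk graph} $G(X)$ of a finite set $X\subset\mathbb{R}^2$ joins two points when their distance is at most $1$. Its cliques are the faces of the \emph{Rips complex} $\Rips(X)$, also called the Vietoris--Rips complex. The same definition applies in any metric space. Because it needs only pairwise distances, the Rips complex is a standard tool for studying the shape of data and the coverage of sensor networks. Its $k$th \emph{Betti number} $\beta_k$, the dimension of its $k$th homology group, counts its independent $k$-dimensional holes. This paper determines how many such holes $n$ points in the plane can create.

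The corresponding question is well understood for two related families. The clique complex of an arbitrary $n$-vertex graph can have $\beta_k$ of order $n^{k+1}$; see Beers and Botnan~\cite{BB} for exact results. For \v{C}ech complexes, which model unions of congruent balls, Edelsbrunner and Pach~\cite{EP} found the right order in every fixed dimension, and they point out that their bounds do not apply to Rips complexes. The difference already shows in the plane. A union of disks has no homology above degree one, while a planar Rips complex can be a sphere of any dimension.

Goff~\cite{Goff} began the study of the extremal problem for Euclidean Rips complexes. He showed that $\beta_1=O(n)$ in every fixed dimension and that $\beta_2=O(n)$ in the plane. Deleting the points one at a time turns the latter bound into $\beta_k=O(n^{k-1})$ for $k\ge2$. From below, joins of small planar configurations give order $n^{\lceil k/2\rceil}$. These estimates settle the planar problem for $k\le3$. For larger $k$ they differ by a polynomial factor, and we know of no later improvement.

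Subsequent and related work has dealt with other aspects of these complexes. Chambers, de Silva, Erickson and Ghrist~\cite{CSEG} proved that the fundamental group of a planar Rips complex is free. Adamaszek, Frick and Vakili~\cite{AFV} and Sipani and Kasilingam~\cite{SK} classified pseudomanifolds that occur as planar Rips complexes. Adamaszek and Adams~\cite{AA} determined the homotopy types that arise when the points lie on a circle. Edelsbrunner, Kahle and Kanazawa~\cite{EKK} showed that only $O(n)$ independent holes survive from scale $1$ to scale $1+\varepsilon$, for fixed $\varepsilon>0$. Their bound does not control the holes at a single scale.

\subsection*{Our Contribution}

Keil and Mondal~\cite{KM} find maximum cliques in disk graphs by guessing a few points and examining the slabs that they span. Their key lemma says that if $q$ lies in the vertical slab above a segment $ab$, and $p$ is at least as high as $q$, then $|pq|\le\max\{|pa|,|pb|\}$. Adjacency to the guessed points therefore forces adjacencies inside the slab. A slab is a triangle whose apex is at infinity. We use a similar convexity fact for triangles with apex at a finite point $o$ that is within distance $1$ of all the points under consideration. The forced adjacencies then give the adjacency matrix a forbidden pattern, once the points are sorted by angle around $o$. We use this pattern to count homology classes.

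\smallskip
\textbf{Points in a Common Unit Disk}: For even $k=2l$, we bound $\beta_k$ by the number of certain closed chains of empty boxes in the adjacency matrix. We then show that there are at most $7\cdot2^{l-1}n^l$ such chains. This is the main step.

\smallskip
\textbf{Arbitrary Planar Point Sets}: A covering argument removes the unit-disk restriction, and the odd degrees follow from the even ones. The resulting bound $O(n^{\lceil k/2\rceil})$ is tight for every $k\ge1$.

\smallskip
\textbf{Barcodes}: We deduce that all scales together produce $O(n^{\lceil k/2\rceil+1})$ bars in degree $k\ge 2$. We do not know whether this last bound is tight.

\section{Preliminaries}

Throughout, homology is taken over a fixed field, and $|xy|$ is the distance in a fixed norm on $\mathbb{R}^2$. A disk is a closed ball of that norm. Constants hidden in asymptotic notation depend only on the degree $k$. We write $\rb_k$ for reduced Betti numbers, so $\rb_k=\beta_k$ when $k\ge1$. The clique complex of a graph $G$ is $\Cl(G)$, and $\beta_k(G)$ means $\beta_k(\Cl(G))$.

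We use three topological facts. The first two are standard.

\begin{enumerate}
\item[(T1)] For a vertex $v$ with neighborhood $N(v)$ and for $k\ge1$,
\[
\beta_k(G)\le\beta_k(G-v)+\rb_{k-1}(G[N(v)]).
\]
If the closed neighborhood of $v$ is contained in that of another vertex, then $v$ is \emph{dominated}, and $\Cl(G)$ is homotopy equivalent to $\Cl(G-v)$.

\item[(T2)] If a complex $K$ is a finite union of subcomplexes $K_o$, the Mayer--Vietoris spectral sequence gives
\[
\beta_k(K)\le\sum_{1\le|I|\le k+1}\beta_{k+1-|I|}\Bigl(\bigcap_{o\in I}K_o\Bigr).
\]

\item[(T3)] (Adamaszek~\cite{Ad}) For $0\le d<N/2$, let $C_N^d$ be the graph on $\mathbb{Z}/N$ that joins vertices at cyclic distance at most $d$. If $d/N=l/(2l+1)$ for an integer $l\ge 0$, then $\Cl(C_N^d)$ is homotopy equivalent to a wedge of $N-2d-1$ spheres of dimension $2l$. Otherwise it is homotopy equivalent to a sphere of odd dimension.
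\end{enumerate}

Suppose that the vertices of a graph are cyclically ordered. Two edges $xz$ and $yw$ \emph{cross} if their four ends are distinct and occur in the order $x,y,z,w$. We call the graph \emph{cone-ordered} if, whenever two edges cross, one of the four ends is adjacent to the other three. For such a crossing, it follows that
\begin{equation}\label{eq:cone}
\text{$xy$ or $zw$ is an edge,}\qquad\text{and}\qquad\text{$yz$ or $wx$ is an edge.}
\end{equation}

A point $o$ is \emph{generic} for $X$ if it is not in $X$ and lies on no line through two points of $X$. The next lemma resembles the slab argument in its second case. Its first case is Proposition~2.1 of~\cite{CSEG}.

\begin{lemma}\label{lem:radial}
Let $o$ be generic for $X$, and suppose that $|ox|\le1$ for all $x\in X$. Then $G(X)$ is cone-ordered by the angular order around $o$.
\end{lemma}
\begin{proof}
For $x\in X$, let $\rho_x$ be the ray that starts at $x$ and points directly away from $o$. These rays are pairwise disjoint. Let $xz$ and $yw$ be edges that cross in the angular order. The curves $\rho_x\cup xz\cup\rho_z$ and $\rho_y\cup yw\cup\rho_w$ have alternating ends on a large circle around $o$, so they meet at some point $m$.

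\textit{Case 1 (The two segments meet at $m$):} Let $x$, say, be the end closest to $m$. Then $|xy|\le|xm|+|my|\le|wm|+|my|\le1$, and likewise $|xw|\le1$. Hence $x$ is adjacent to the other three ends.

\textit{Case 2 (A ray meets a segment at $m$):} Suppose, say, that $m\in\rho_y\cap xz$. Then $y$ lies on the segment $om$, and so in the triangle $oxz$. All three corners of this triangle are within distance $1$ of $x$ and of $z$. By convexity, so is $y$. Hence $y$ is adjacent to the other three ends.
\end{proof}

\section{Betti Numbers of Points in a Common Unit Disk}\label{sec:local}

Fix an even degree $k=2l\ge2$ and a cone-ordered graph $G$ on $n$ vertices. Our goal is to show that $\beta_k(G)=O(n^l)$.

Here is the plan. We define a digraph whose nodes are the non-edges of $G$ and whose arcs, called steps, are maximal empty boxes in the adjacency matrix. We then bound $\beta_k(G)$ by the number of tours, which are walks that travel once around the matrix in $k+1$ steps. One step may have order $n$ choices, but two consecutive steps have only $2n$ choices in total. Since $k+1$ is odd, pairing up the steps leaves one over. We show that the way a tour closes up pays for it.

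\subsection{Steps and Tours}

Number the vertices by $\mathbb{Z}/n$ in their cyclic order, and let each integer stand for its residue. A \emph{cell} is a pair $(p,q)\in\mathbb{Z}^2$, with \emph{column} $p$ and \emph{row} $q$. The cell is \emph{far} if $p<q<p+n$ and the vertices $p,q$ are not adjacent. Every other cell is \emph{near}. The bijection
\[
\tau(p,q)=(q,p+n)
\]
preserves both kinds of cells. The matrix has the following property, which is the ABA-free condition of Keszegh and P\'alv\"olgyi~\cite{KP} in ordered form.

\begin{enumerate}
\item[(M)] If $p<p'$, $q<q'$, and the cells $(p,q)$ and $(p',q')$ are near, then $(p,q')$ or $(p',q)$ is near.
\end{enumerate}
Indeed, if $(p,q')$ and $(p',q)$ were both far, then $p<p'<q<q'<p+n$. The pairs $pq$ and $p'q'$ would be crossing edges that violate~\eqref{eq:cone}.

A \emph{step} $(p,q)\to(p',q')$ consists of two far cells with $p<p'$ and $q<q'$ such that
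\begin{enumerate}
\item[-] every cell of its \emph{box} $[p,p')\times[q,q')$ is far,
\item[-] column $p'$ has a near cell in the rows $[q,q')$, and
\item[-] row $q'$ has a near cell in the columns $[p,p')$.
\end{enumerate}
Both $\tau$ and its inverse send steps to steps. Among the steps from one cell, no box properly contains another, since it would contain one of the required near cells. Two different targets $(p_1,q_1)$ and $(p_2,q_2)$ of steps from one cell therefore satisfy
\begin{equation}\label{eq:anti}
(p_1-p_2)(q_1-q_2)<0.
\end{equation}
In particular, a step is determined by its source together with either the column or the row of its target. Also, every step has $p<p'\le q<q'\le p+n$, because $(p'-1,q)$ and $(p,q'-1)$ are far. Thus at most $n$ steps leave any cell.

A \emph{tour} is a walk $c_0\to c_1\to\cdots\to c_{k+2}$ of steps for which there are integers $q,p,y,w,y^*$ with
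\[
c_0=(0,q),\qquad c_1=(p,y),\qquad c_{k+1}=\tau(w,q),\qquad c_{k+2}=\tau(p,y^*).
\]
We call $q$ the \emph{starting row}. A tour returns to its first row $q$ and to its second column $p$, but it need not return to column $0$.

\subsection{From Homology to Tours}

For distinct vertices $a,b$, let $[a,b]$ be the arc from $a$ to $b$ in the cyclic order, ends included. To \emph{fill} an arc is to add all missing edges between its vertices. The proof of the next lemma works relative to a union of stars, as in Barmak's star clusters~\cite{Ba}.

\begin{lemma}\label{lem:split}
Let $ab$ be an edge of a cone-ordered graph $G$. Let $G_1$ and $G_2$ be obtained by filling $[a,b]$ and $[b,a]$, respectively. Then $G_1$ and $G_2$ are cone-ordered, and $\beta_k(G)=\beta_k(G_1)+\beta_k(G_2)$.
\end{lemma}
\begin{proof}
If one of two crossing edges of $G_1$ is new, then its two ends and one end of the other edge lie in $[a,b]$. That third vertex is adjacent to the other three. So $G_1$ is cone-ordered, and the same holds for $G_2$.

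Let $S$ be the union of the closed stars of $a$ and $b$ in $\Cl(G)$. The two stars and their intersection are cones, so $S$ is contractible. A clique lies outside $S$ exactly when it contains a non-neighbor $x$ of $a$ and a non-neighbor $y$ of $b$. Here we do not count a vertex as its own non-neighbor, and $x=y$ is allowed. Call all such vertices the \emph{witnesses} of the clique.

Let $A$ and $B$ be the interiors of the arcs $[a,b]$ and $[b,a]$. If $x$ and $y$ were in different interiors, the crossing of $xy$ with $ab$ would violate~\eqref{eq:cone}. Hence the witnesses of a clique outside $S$ are all in $A$ or all in $B$. The relative chain complex of $(\Cl(G),S)$ is accordingly a direct sum $C_A\oplus C_B$.

Define $S_1$ in the same way for $G_1$. We claim that the cliques of $G_1$ outside $S_1$ are exactly the generators of $C_B$. The graphs $G$ and $G_1$ agree on every pair with an end in $B$, so each generator of $C_B$ is such a clique. Conversely, let $\sigma$ be such a clique, with witnesses $x$ for $a$ and $y$ for $b$. Then $x,y\in B$ and $a,b\notin\sigma$. For $z\in\sigma\cap A$, the edges $zx$ and $zy$ of $G$ cross $ab$. By~\eqref{eq:cone}, both $zb$ and $za$ are edges of $G$. If $z$ precedes $z'$ in $\sigma\cap A$, then the edges $az'$ and $zx$ of $G$ cross, so $zz'$ is an edge of $G$ as well. Thus $\sigma$ is a clique of $G$ with its witnesses in $B$, as claimed.

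It follows that $C_B$ computes the reduced homology of $\Cl(G_1)$. By symmetry, $C_A$ computes that of $\Cl(G_2)$.
\end{proof}

Starting from $G$, apply Lemma~\ref{lem:split} recursively whenever the current graph has an edge for which neither arc is a clique. Such an edge belongs to $G$, because every added edge lies inside a filled arc. Both branches gain edges, so the recursion ends. Discard each final graph that has a vertex adjacent to all others, since its clique complex is a cone. Call the remaining graphs \emph{leaves}. Then
\begin{equation}\label{eq:sum}
\beta_k(G)=\sum_{\text{leaves }H}\beta_k(H),
\end{equation}
and the leaves have three properties.
\begin{enumerate}
\item[(L1)] For each edge of a leaf, exactly one of its two arcs is a clique. If both were, either end would be adjacent to all other vertices.
\item[(L2)] Each clique arc $[p,q]$ of a leaf is contained in a clique arc $[a,b]$ with $ab\in E(G)$. Indeed, if $pq\notin E(G)$, then some filled arc contains $[p,q]$ or $[q,p]$, and (L1) excludes the latter.
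\item[(L3)] For two different leaves $H,H'$, some edge $ab$ of $G$ has $[a,b]$ a clique in $H$ and $[b,a]$ a clique in $H'$. Take the edge at which their branches separate.
\end{enumerate}

For a leaf $H$ and an integer $q$, let $h(q)$ be the least $p\le q$ such that the vertices $p,p+1,\ldots,q$ form a clique in $H$. Since $H$ is not complete, $h(q)>q-n$. The map $h$ is nondecreasing, and $h(q+n)=h(q)+n$. By (L1),
\begin{equation}\label{eq:band}
(p,q)\text{ is far in }H\quad\Longleftrightarrow\quad p<h(q)\ \text{ and }\ q<h(p)+n.
\end{equation}
By an \emph{orbit} we mean a periodic orbit of $h$ modulo $n$, regarded as an $n$-periodic subset of $\mathbb{Z}$. The link between orbits and homology is known from~\cite{AA,AAM}. We include the short argument.

\begin{lemma}\label{lem:orbits}
If $\beta_k(H)>0$, then $h$ has exactly $\beta_k(H)+1$ orbits. Each orbit has $2l+1$ elements modulo $n$, and $h$ moves each of its elements $l$ places back within that orbit.
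\end{lemma}
\begin{proof}
Let $U\subseteq\mathbb{Z}$ be nonempty and $n$-periodic with $h(U)\subseteq U$. Suppose that $x\in U\setminus h(U)$, and let $x^-$ be the predecessor of $x$ in $U$. Then $h(x)\le x^-$. A neighbor of $x$ in $U$ is represented by an integer $y$ with $h(x)\le y<x$ or with $h(y)\le x<y$. In the second case $h(y)\le x^-$, as $h(y)\ne x$. In both cases $x^-$ and $y$ lie in a common clique. So $x$ is dominated in $H[U]$, and deleting its residue class leaves a set that is still closed under $h$.

Begin with $U=\mathbb{Z}$ and delete until $h(U)=U$. No periodic point is ever deleted, so $U$ is now the union of the orbits. Let it have $N$ elements modulo $n$. The map $h$ is an increasing bijection of $U$, so it moves every element back by a fixed number $d$ of places. We have $2d<N$ by (L1), and $H[U]=C_N^d$. By (T1) and (T3), the assumption $\beta_{2l}(H)>0$ forces $N=P(2l+1)$ and $d=Pl$ for an integer $P$, with $\beta_{2l}(H)=P-1$. This rotation has $P$ orbits of the stated form.
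\end{proof}

\begin{lemma}\label{lem:tours}
The number of tours of $G$ is at least $\beta_k(G)$.
\end{lemma}
\begin{proof}
Let $H$ be a leaf with $\beta_k(H)>0$, and put
\[
\varphi(p,q)=(h(q),h(p)+n)=\tau(h(p),h(q)).
\]

We first show that if $(p,q)$ and $(p',q')=\varphi(p,q)$ are both far in $H$, then $(p,q)\to(p',q')$ is a step of $G$. By~\eqref{eq:band} and monotonicity, $p<p'$, $q<q'$, and the whole box is far in $H$, hence in $G$. If $h(q)=q$, then $(p',q)=(q,q)$ is near. Otherwise, (L2) and the minimality of $h(q)$ give $x\ge q$ such that $(p',x)$ is near in $G$ and $h(x)\le p'$. Since $p'<h(q')$, we have $x<q'$. So column $p'$ has the required near cell. The condition on row $q'$ follows by applying $\tau$, which commutes with $\varphi$.

The iterates $a_i=h^i(0)$ enter exactly one orbit. By Lemma~\ref{lem:orbits}, they avoid exactly $\beta_k(H)$ orbits. Let $O$ be one of these. Let $p$ be its least positive element, let $q\in O$ satisfy $h(q)=p$, and put $b_i=h^i(q)$. Then $a_0<b_1$. The predecessor $p^-$ of $p$ in $O$ is negative. Counting places in $O$ shows that $h(p^-)+n=q$, so $b_0\le a_1+n$. Apply $h^i$ to these two inequalities. Since each $b_i$ is in $O$ and no $a_i$ is, we obtain
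\[
a_i<b_{i+1}\quad\text{and}\quad b_i<a_{i+1}+n\qquad\text{for all }i\ge0.
\]
By~\eqref{eq:band}, every cell $c_i=\varphi^i(0,q)=\tau^i(a_i,b_i)$ is far in $H$. These cells therefore form a walk of steps in $G$, and $c_1$ is in column $p$. Now $b_{2l+1}=q-ln$, and $\tau^2$ adds $n$ to both coordinates. With $w=a_{2l+1}+ln$, this gives
\[
c_{k+1}=\tau(w,q),\qquad c_{k+2}=\tau(p,h(w)+n).
\]
Thus each pair $(H,O)$ yields a tour. By~\eqref{eq:sum}, it remains to show that the tour determines the pair.

The tour determines $b_0,\ldots,b_{2l}$, and hence $O$. Suppose that the same $O$ arises from two leaves $H$ and $H'$. Their maps $h$ and $h'$ agree on $O$ by Lemma~\ref{lem:orbits}. By (L3), there are integers $u<v<u+n$ with $h(v)\le u$ and $h'(u)+n\le v$. Let $b$ be the largest element of $O$ that is at most $v$. Then $h(b)\le u$, so $h'(h(b))+n\le v$. But $h'(h(b))+n$ is the successor of $b$ in $O$, a contradiction.
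\end{proof}

\subsection{Counting the Tours}

Call a step $(p,q)\to(p',q')$ \emph{flush} if $(p',q)$ is near. In that case $(p',q)$ is the first near cell to the right of $(p,q)$. Hence at most one flush step leaves any cell, and it has the largest target column among the steps from that cell.

\begin{lemma}\label{lem:two}
Let $(v,q)\to(p,y)\to(t,z)$ and $(v,\bar q)\to(\bar p,\bar y)\to(t,\bar z)$ be walks with the same first column and the same last column. If neither second step is flush, then $y=\bar y$. Consequently, at most $2n$ walks of two steps start at any given cell.
\end{lemma}
\begin{proof}
Suppose that $\bar y<y$. Choose a near cell $(t,x')$ with $x'\in[y,z)$. If $u<t$ and $(u,\bar y)$ is near, then $(u,x')$ is near by (M), since $(t,\bar y)$ is far. The box $[p,t)\times[y,z)$ is far, so
\begin{equation}\label{eq:left}
\text{every near cell $(u,\bar y)$ with $u<t$ has $u<p$.}
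\end{equation}
Row $\bar y$ has a near cell $(u,\bar y)$ with $v\le u<\bar p<t$, and so $u\in[v,p)$. The box $[v,p)\times[q,y)$ is far, which forces $\bar y<q$. Choose a near cell $(p,x)$ with $x\in[q,y)$. As $(u,x)$ is far, (M) applied to $(u,\bar y)$ and $(p,x)$ shows that $(p,\bar y)$ is near. This contradicts~\eqref{eq:left}.

Now fix the starting cell $(v,q)$. A walk whose second step is flush is determined by its first step, so there are at most $n$ of these. For any other walk, $t$ determines $y$, and then~\eqref{eq:anti} determines both steps. Since $v<t\le y\le v+n$, there are at most $n$ values of $t$.
\end{proof}

A tour may start in any row of column $0$. The next lemma shows that most of this freedom is lost after two steps.

\begin{lemma}\label{lem:start}
There are at most $3n$ triples $(y,t,z)$ for which a walk $(0,q)\to(p,y)\to(t,z)$ exists for some $q$ and $p$.
\end{lemma}
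\begin{proof}
Let $C$ be the set of targets of steps that start in column $0$. For a step $(0,q)\to(p,y)$, choose a near cell $(p,x)$ with $x\in[q,y)$. Then $0<x<n$, and $x$ determines the target: $p$ is the first positive column with a near cell in row $x$, and $y$ is the first row after $x$ with a near cell in the columns $[0,p)$. Hence $|C|\le n$.

For each triple, take the largest $p$ such that $(p,y)\in C$ and $(p,y)\to(t,z)$ is a step. Each of the following cases accounts for at most $n$ triples.

\textit{Case 1 (The step is flush):} The triple is determined by $(p,y)\in C$.

\textit{Case 2 (The step is not flush, and $C$ has no cell $(r,y)$ with $p<r<t$):} By Lemma~\ref{lem:two}, the value $t\in(0,n]$ determines $y$. Then $p$ is the largest column before $t$ with $(p,y)\in C$, and $z$ follows from~\eqref{eq:anti}.

\textit{Case 3 (The set $C$ has a cell $(r,y)$ with $p<r<t$):} Take the least such $r$, which depends only on $(p,y)$. By the choice of $p$, there is no step from $(r,y)$ to $(t,z)$. The only requirement that can fail is the one on row $z$. So row $z$ has no near cell in the columns $[r,t)$, and it must have one in $[p,r)$. Thus $z$ is the first row after $y$ with a near cell in the columns $[p,r)$. The cell $(p,y)\in C$ therefore determines $z$, and then $t$ by~\eqref{eq:anti}.
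\end{proof}

Call two tours \emph{siblings} if they have the same value of $y$ and the same cells $c_2,\ldots,c_k$. Lemmas~\ref{lem:two} and~\ref{lem:start} show that there are at most $3n(2n)^{l-1}$ sibling classes. Within a class, the starting row $q$ determines the tour. Indeed, by~\eqref{eq:anti}, the cell $c_1$ is determined by its row $y$, the cell $c_{k+1}$ by its column $q$, and the cell $c_{k+2}$ by its row $p+n$.

A class may still be large. We now show that a choice at the end of a tour removes the choice at its beginning.

\begin{lemma}\label{lem:close}
Suppose that a tour $T$ with first step $(0,q)\to(p,y)$ has a sibling with a smaller starting row. Then no tour has a first step $(0,q)\to(\bar p,\bar y)$ with $\bar p<p$.
\end{lemma}
\begin{proof}
Let $T'$ be the sibling, with starting row $q'<q$. Suppose that a tour $\bar T$ as in the statement exists. Applying $\tau^{-1}$ to the last two steps of each tour, we have the following steps:
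\[
\begin{array}{lll}
T: & (0,q)\to(p,y), & (L,R)\to(w,q)\to(p,\cdot),\\[2pt]
T': & (0,q')\to(p',y), & (L,R)\to(w',q')\to(p',\cdot),\\[2pt]
\bar T: & (0,q)\to(\bar p,\bar y),\quad & (\bar L,\bar R)\to(\bar w,q)\to(\bar p,\cdot).
\end{array}
\]
A dot stands for a row that we do not need. By~\eqref{eq:anti}, we have $q<y<\bar y$ and $w<w'<p'$. Let $B=[0,p')\times[q',y)$ be the first box of $T'$. Row $y$ has a near cell in the columns $[0,p')$. It has none in $[0,\bar p)$, because it passes through the first box of $\bar T$. Hence $\bar p<p'$, and column $\bar p$ passes through $B$.

Choose a near cell $(w,s)$ with $s\in[R,q)$. The box $[L,w')\times[R,q')$ is far, so $s\in[q',q)$. Since $(w,s)\notin B$, it follows that $w<0$. Also $(\bar p,s)\in B$ is far.

The last listed step of $\bar T$ gives a near cell $(\bar p,x)$ with $x\ge q$ such that row $x$ is far in all the columns $[\bar w,\bar p)$. Apply (M) to $(w,s)$ and $(\bar p,x)$. It shows that $(w,x)$ is near, and therefore $w<\bar w$.

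Next choose a near cell $(\bar w,\bar s)$ with $\bar s\in[\bar R,q)$. Since $(\bar w,x)$ is far, (M) applied to $(\bar w,\bar s)$ and $(\bar p,x)$ shows that $(\bar p,\bar s)$ is near. This cell is not in $B$, so $\bar s<q'$. Thus $\bar R\le\bar s<s<q$.

The near cell $(w,s)$ cannot lie in the box $[\bar L,\bar w)\times[\bar R,q)$. As $w<\bar w$, we conclude that $w<\bar L$. Now row $q$ has a near cell in the columns $[\bar L,\bar w)\subseteq[w,p)$. That cell lies in the box of the step $(w,q)\to(p,\cdot)$, a contradiction.
\end{proof}

We can now finish the count. At most $6n(2n)^{l-1}$ tours have the smallest or the largest starting row in their class. Consider any other tour, and let $q\in(0,n)$ be its starting row.

Because the tour has a sibling with a smaller starting row, Lemma~\ref{lem:close} shows that $q$ determines $c_1$. By Lemma~\ref{lem:two}, there are at most $(2n)^{l-1}$ choices for the next $k-2$ cells $c_2,\ldots,c_{k-1}$. Because the tour also has a sibling with a larger starting row, some step from $c_k$ has a target column greater than $q$. Hence $c_k\to c_{k+1}$ is not flush. By Lemma~\ref{lem:two} and~\eqref{eq:anti}, the cell $c_{k-1}$ and the column $q$ then determine $c_k$, and with it the whole tour. There are thus at most $n(2n)^{l-1}$ tours of this kind, and at most $7n(2n)^{l-1}$ tours in all.

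Combining this count with Lemmas~\ref{lem:radial} and~\ref{lem:tours} gives our local bound.

\begin{theorem}\label{thm:local}
For $l\ge1$, every cone-ordered graph $G$ on $n$ vertices satisfies $\beta_{2l}(G)\le7\cdot2^{l-1}n^l$. In particular, this bound holds for the Rips complex of $n$ points in a unit disk with a generic center.
\end{theorem}

\section{Betti Numbers of Arbitrary Planar Point Sets}

We now let $X$ be any set of $n$ points in the plane, and we treat all degrees $k\ge1$.

\subsection{The Upper Bound}

We prove $\beta_k(\Rips(X))=O(n^{\lceil k/2\rceil})$ by induction on $k$. Observe first that the unit disk graph of a subset of a unit disk has at most $9$ components. Indeed, if we choose one point from each component, the disks of radius $1/2$ around these points are disjoint and lie in a disk of radius $3/2$.

Suppose that $k$ is odd. Delete the points one at a time and apply (T1). Each neighborhood is a planar point set inside a unit disk. It contributes at most $8$ if $k=1$, and $O(n^{(k-1)/2})$ by induction if $k\ge3$. The total is $O(n^{(k+1)/2})$.

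Suppose now that $k$ is even. Take a maximal set of points in the plane with pairwise distances at least $1/4$. Move each of them by less than $1/24$ so that it becomes generic for $X$, and call the resulting points \emph{centers}. Every point of the plane is within distance $1/3$ of a center. The centers are at least $1/6$ apart, so by comparing areas, a unit disk contains at most $13^2=169$ of them.

For a center $o$, let $X_o$ consist of the points of $X$ within distance $1$ of $o$. We claim that the complexes $\Rips(X_o)$ cover $\Rips(X)$. Any three points of a clique are within distance $2/3$ of their centroid. By Helly's theorem, the whole clique is within distance $2/3$ of a single point, and hence within distance $1$ of a center.

For a nonempty set $I$ of centers, put $X_I=\bigcap_{o\in I}X_o$, so that $\bigcap_{o\in I}\Rips(X_o)=\Rips(X_I)$. For every $j\le k$ we have $\beta_j(\Rips(X_I))=O(|X_I|^{k/2})$. This is trivial for $j=0$, follows by induction for $0<j<k$, and is Theorem~\ref{thm:local} for $j=k$. Each point belongs to at most $2^{169}$ of the sets $X_I$. Therefore (T2) gives
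\[
\beta_k(\Rips(X))=O\Bigl(\sum_I|X_I|^{k/2}\Bigr)=O\Bigl(n^{k/2-1}\sum_I|X_I|\Bigr)=O(n^{k/2}).
\]

\subsection{A Matching Construction}

Here the norm is Euclidean. The idea of obtaining large Betti numbers from joins is Goff's~\cite{Goff}. We spell out the construction so that tightness can be checked directly.

For an integer $s\ge2$ and a small $\varepsilon>0$, a \emph{ladder} consists of the $2s$ points $(i\varepsilon,\pm\frac12)$ with $1\le i\le s$. Its graph consists of two cliques joined by a perfect matching. Its Rips complex is therefore homotopy equivalent to a wedge of $s-1$ circles.

Let $m=\lceil k/2\rceil$. Take $m$ ladders, rotated about the origin by the angles $j\pi/(m+1)$ for $0\le j<m$. If $k$ is even, also take the two non-adjacent points $(0,\pm(\frac12+\varepsilon))$, rotated by $m\pi/(m+1)$. As $\varepsilon\to0$, points from different parts tend to non-antipodal points of a circle of diameter $1$. They are thus adjacent for small $\varepsilon$, and the Rips complex is the join of the complexes of the parts.

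By the K\"unneth formula for joins, the $m$ ladders give homology of dimension $(s-1)^m$ in degree $2m-1$. The extra pair, if present, moves it to degree $2m$. In both cases $\beta_k=(s-1)^m$. Choosing $s=\lfloor(n-2)/(2m)\rfloor$ and padding with isolated points gives $\beta_k=\Omega(n^m)$. This completes the proof of our main result.

\begin{theorem}\label{thm:main}
Fix $k\ge1$. For every field and every norm on $\mathbb{R}^2$, the Rips complex of $n$ points has $k$th Betti number $O(n^{\lceil k/2\rceil})$. In the Euclidean plane, the maximum over all sets of $n$ points is $\Theta(n^{\lceil k/2\rceil})$.
\end{theorem}

\section{Barcodes of Planar Point Sets}

Letting the distance threshold grow from $0$ to $\infty$ produces the \emph{Rips filtration} of $X$. Its degree-$k$ homology decomposes into intervals, called \emph{bars}, which together form the barcode. We bound their number for $k\ge2$.

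We may assume that all pairwise distances are distinct. A small generic perturbation keeps every strict inequality between distances. The original filtration is then a subsequence of the perturbed one, and passing to a subsequence cannot increase the number of bars.

The edges now enter one at a time. Suppose that an edge $e$ changes the complex from $K'$ to $K$. The number of degree-$k$ bars born at that moment is at most
\[
\dim H_k(K,K')=\rb_{k-2}(\mathrm{lk}_K(e)).
\]
The link of $e$ is the Rips complex, at the current scale, of the common neighbors of its ends. So this quantity is at most $8$ for $k=2$. For $k\ge3$, it is $O(n^{\lceil k/2\rceil-1})$ by Theorem~\ref{thm:main}. Summing over the $\binom n2$ edges yields the following bound.

\begin{theorem}\label{thm:bars}
For every fixed $k\ge2$, the Rips filtration of $n$ points in a normed plane has $O(n^{\lceil k/2\rceil+1})$ bars in degree $k$.
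\end{theorem}

\section{Conclusion}

We have determined the order of the largest Betti numbers of planar Rips complexes in every degree. We end by explaining where the earlier upper bound loses, and by listing some remaining questions.

\subsection{Why the Even Degrees Are the Obstacle}

Deleting one point at a time costs a factor of $n$ for each increase in the degree. Theorem~\ref{thm:main} shows that this cost is real when we pass from an even degree to an odd one. From an odd degree to the next even one, the true order does not grow at all. No better estimate for a single link can reveal this. In the construction for degree $2l$, the link of either extra point already has $\beta_{2l-1}$ of order $n^l$.

The count of tours treats all links together. Lemma~\ref{lem:two} says that two consecutive steps cannot both offer many independent choices. Lemma~\ref{lem:close} says the same about the two steps at which a tour closes up. Informally, the exponent $l$ appears because a cycle of length $2l+1$ has at most $l$ pairwise non-consecutive positions.

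\subsection{Open Problems}

The maximum number of degree-$k$ bars in the Euclidean plane lies between the orders $n^{\lceil k/2\rceil}$ and $n^{\lceil k/2\rceil+1}$. Which exponent is correct? It would also be useful to reduce the constant in Theorem~\ref{thm:main}, since our covering argument is wasteful. Finally, the angular order in Lemma~\ref{lem:radial} is specific to the plane, and finding the exact exponents in $\mathbb{R}^3$ seems to require a different idea.

\end{document}
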